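\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\newcommand*{\K}{\mathcal K}
\newcommand*{\N}{\mathcal N}
\newcommand*{\hils}{\mathcal H}
\newcommand*{\SG}{\mathbf{Pr}(G)}
\newcommand*{\sbe}{\subseteq}
\newcommand*{\red}{\mathrm r}

\begin{document}
\title[Topological inverse semigroup expansions]{Expansions of topological inverse semigroups\\ and their Fell bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Exel identified the Fell bundles over a discrete inverse semigroup with the saturated Fell bundles over its prefix expansion. We remove discreteness: Fell bundles over any Hausdorff topological inverse semigroup or groupoid $G$ are equivalent to saturated Fell bundles over an expansion $\SG$ built from compact sets. For inverse semigroups we define full and reduced cross-sectional $C^*$-algebras, which extend the known ones for discrete inverse semigroups and locally compact groups, and prove that the equivalence preserves both. We construct local Haar measures and deduce the universal property of the full algebra for a class of locally compact inverse semigroups that is closed under expansion. This class is optimal when the idempotents are discrete.
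\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The prefix expansion of a discrete inverse semigroup $G$, due to Lawson, Margolis and Steinberg \cite{LMS}, consists of the pairs $(K,t)$ in which $K\sbe G$ is finite and
\begin{equation}\label{eq:pairs}
t,tt^*\in K,\qquad kk^*=tt^*\quad(k\in K).
\end{equation}
These are multiplied by the rule
\begin{equation}\label{eq:product}
(K,t)(L,s)=(tss^*t^*K\cup tL,\ ts).
\end{equation}
The main theorem of Buss and Exel \cite[Theorem~7.2]{BE} matches the Fell bundles over $G$ with the saturated Fell bundles over this expansion, without changing the full or the reduced cross-sectional $C^*$-algebra.

That theorem does not reach the original setting of Fell bundles and twisted partial actions, which is that of locally compact groups \cite{FD,ExelTw}. The closest later work known to us concerns actions on spaces. Choi \cite{Choi} expanded a topological group using compact sets and the Vietoris topology. Mart\'inez, Pinedo and Uzc\'ategui \cite{MPU} extended suitably continuous partial group actions on locally compact Hausdorff spaces to Choi's semigroup. For Fell bundles over \'etale groupoids, saturation can be achieved over a discrete inverse semigroup \cite{KM}.

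Our first goal is to remove discreteness altogether. For a Hausdorff topological inverse semigroup or groupoid $G$, we define $\SG$ by \eqref{eq:pairs} and \eqref{eq:product} with $K$ compact. It is locally compact if $G$ is. Theorem~\ref{theo:main} gives an equivalence $\A\mapsto\tilde\A$ between Fell bundles over $G$ and saturated Fell bundles over $\SG$.

The second half of the Buss--Exel theorem requires $C^*$-algebras over $\SG$, which need be neither discrete nor a group. We define them for every topological inverse semigroup, and prove in Theorem~\ref{theo:algebras} that
$$C^*(\tilde\A)\cong C^*(\A)\quad\mbox{and}\quad C^*_\red(\tilde\A)\cong C^*_\red(\A)$$
with no further hypothesis. The definitions adapt two classical ideas: measures with norm-continuous translates, as in Baker and Baker \cite{BB}, and compactly supported positive definite functions, as in Godement \cite{God}. They give the usual algebras for discrete inverse semigroups and for locally compact groups.

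One then wants $C^*(\A)$ to account for all continuous representations of $\A$. This can fail even for compact $G$. We prove it for a class of \emph{admissible} locally compact inverse semigroups by constructing local Haar measures (Theorem~\ref{theo:integrable}). The class contains both classical cases and is closed under expansion. When the idempotents form a discrete set, admissibility is also necessary (Theorem~\ref{theo:converse}).

Finally, we show that the size of $\SG$ is forced: already for $G=\mathbb R$, no finite-dimensional inverse semigroup can take its place. If Morita equivalence is allowed, however, no expansion is needed. Every Fell bundle over a locally compact inverse semigroup is a full corner of a saturated bundle over the same semigroup (Theorem~\ref{theo:corner}). This goes beyond \cite{BE} in the discrete case as well.

Two matters are not settled here. We do not know the exact condition for the universal property when the idempotents are not discrete. For groupoids we treat only the bundles, and not the algebras defined by a Haar system.

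\section{The expansion}

Throughout, $G$ is a \emph{topological inverse semigroup}: it is Hausdorff, and its product and involution are continuous. We write $E=E(G)$ for its idempotents and $G_d$ for $G$ with the discrete topology. A \emph{partial homomorphism} is an order-preserving map $\kappa$ with $\kappa(s^*)=\kappa(s)^*$ and $\kappa(s)\kappa(t)\le\kappa(st)$.

In this section and the next, $G$ may also be a \emph{topological inverse semigroupoid}, for instance a Hausdorff topological groupoid. In that case there are continuous maps $r,d$ from $G$ to a Hausdorff space, $st$ is defined exactly when $d(s)=r(t)$, and $r(st)=r(s)$, $d(st)=d(t)$. The other axioms are unchanged, and all products we write are understood to be defined. Adjoining a zero for the undefined products gives an inverse semigroup, so algebraic facts about inverse semigroups remain available.

\begin{definition}
Let $\SG$ be the set of pairs $(K,t)$ with $K\sbe G$ compact and satisfying \eqref{eq:pairs}, with the product \eqref{eq:product}. We topologize it using the Vietoris topology in the first coordinate and the topology of $G$ in the second. We put
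$$\partial(K,t)=t\quad\mbox{and}\quad[s]=(\{ss^*,s\},s).$$
\end{definition}

The Vietoris topology is generated by the sets $\{K:K\sbe O\}$ and $\{K:K\cap O\ne\emptyset\}$ with $O$ open. Thus the pairs with $K$ finite, which make up the expansion of $G_d$, are dense in $\SG$.

\begin{proposition}
$\SG$ is a topological inverse semigroup \textup(or semigroupoid\textup), and:
\begin{enumerate}[(i)]
\item for $x=(K,t)$ one has $x^*=(t^*K,t^*)$ and $xx^*=(K,tt^*)$;
\item $(K,t)\le(L,s)$ if and only if $t\le s$ and $tt^*L\sbe K$;
\item $\partial$ is a continuous homomorphism, $s\mapsto[s]$ is a continuous partial homomorphism, $\partial[s]=s$ and $x\le[\partial x]$;
\item if $G$ is locally compact, compact or second countable, then so is $\SG$.
\end{enumerate}
\end{proposition}
\begin{proof}
The product preserves \eqref{eq:pairs}. Both bracketings of $(K,t)(L,s)(M,u)$ give $(qK\cup qtL\cup tsM,\ tsu)$, where $q=tsu(tsu)^*$. The element $x^*$ in (i) satisfies $xx^*=(K,tt^*)$, $xx^*x=x$ and $x^{**}=x$. The idempotents are the pairs $(K,e)$ with $e\in E$, and they commute because $(K,e)(L,f)=(fK\cup eL,ef)$. Hence $\SG$ is inverse. Writing out the equation $x=xx^*y$ gives (ii), and the algebraic part of (iii) follows.

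Unions, Cartesian products and images under continuous maps are continuous operations on compact sets \cite{Michael}. This gives all the continuity assertions. The space of nonempty compact subsets of $G$ is Hausdorff and inherits each property in (iv). Since the conditions \eqref{eq:pairs} are closed, so does $\SG$.
\end{proof}

\section{Fell bundles over $G$ and $\SG$}

A Fell bundle over $G_d$ may be realized inside its full cross-sectional algebra $C^*(\A_d)$ as a family of closed subspaces with
$$\A_s\A_t\sbe\A_{st},\qquad \A_s^*=\A_{s^*},\qquad \A_s\sbe\A_t\quad(s\le t).$$
Conversely, every such family in a $C^*$-algebra is a Fell bundle; see \cite{ExelCartan} and \cite[Section~7]{BE}. Products of subspaces always denote closed linear spans. For a semigroupoid, the fiber over the adjoined zero is $0$. The \emph{coefficient algebra} $B$ is the closed span of the $\A_e$, $e\in E$, and each $\A_e$ is an ideal of $B$. We write $a\delta_s$ for $a\in\A_s$ viewed as a point of the total space.

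\begin{definition}
A \emph{Fell bundle over $G$} is a Fell bundle over $G_d$ with a topology that makes it an upper semicontinuous Banach bundle over $G$, and for which the product, the involution and the inclusion map $(t,a\delta_s)\mapsto a\delta_t$, $s\le t$, are continuous. It is \emph{saturated} if $\A_s\A_t=\A_{st}$ for all $s,t$. Morphisms are continuous fiberwise linear maps over $G$ that preserve the three operations.
\end{definition}

This is the usual notion for discrete inverse semigroups, groups and groupoids. Fell bundles can be pulled back along continuous partial homomorphisms. We use three standard properties of Banach bundles. The first is equivalent to the openness of the bundle projection.
\begin{enumerate}
\item[(B1)] If $s_i\to s$ and $a\in\A_s$, then along a subnet there are $a_i\delta_{s_i}\to a\delta_s$.
\item[(B2)] If $a_i\delta_{s_i}\to a\delta_s$, $a_i'\in\A_{s_i}$ and $\|a_i-a_i'\|\to0$, then $a_i'\delta_{s_i}\to a\delta_s$.
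\item[(B3)] The relative topology of each fiber is its norm topology.
\end{enumerate}

Consider the ideals $D_s=\A_s\A_s^*$ and $D_K=\bigcap_{k\in K}D_k$ of $B$. By \cite[Theorem~7.2 and Section~2]{BE},
\begin{equation}\label{eq:relations}
\A_t\A_s=D_t\A_{ts},\quad \A_tD_s=D_{ts}\A_t,\quad \A_eD_s=D_{es},\quad \A_s\A_e=\A_{se}
\end{equation}
for $s,t\in G$ and $e\in E$. If $I$ is an ideal of $B$ and $a\in\A_t$, an approximate unit of $I$ shows that $\dist(a,I\A_t)^2=\dist(aa^*,I)$. Since $B/\bigcap I_\alpha$ embeds in $\prod B/I_\alpha$, it follows that
\begin{equation}\label{eq:dist}
\dist\Big(a,\big(\textstyle\bigcap_\alpha I_\alpha\big)\A_t\Big)=\sup_\alpha\dist(a,I_\alpha\A_t).
\end{equation}
In particular, $I\mapsto I\A_t$ preserves arbitrary intersections. So does $I\mapsto\A_tI$.

\begin{theorem}\label{theo:main}
Let $\A$ be a Fell bundle over $G$. The spaces
$$\tilde\A_{(K,t)}=D_K\A_t,$$
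topologized as a subspace of $\SG\times\A$, form a saturated Fell bundle over $\SG$ with the same coefficient algebra. The assignment $\A\mapsto\tilde\A$ is an equivalence from the category of Fell bundles over $G$ to the category of saturated Fell bundles over $\SG$. Its inverse is the pull-back along $s\mapsto[s]$.
\end{theorem}
\begin{proof}
By \eqref{eq:relations} and \eqref{eq:dist}, $\A_tD_L=D_{tL}\A_t$ and $\A_eD_K=D_{eK}$. Let $x=(K,t)$, $y=(L,s)$ and $q=tss^*t^*$. Since $t\in K$ and $\A_{ts}=\A_q\A_{ts}$, we get
$$\tilde\A_x\tilde\A_y=D_KD_{tL}D_t\A_{ts}=D_{qK}D_{tL}\A_{ts}=\tilde\A_{xy}.$$
Also $\tilde\A_x^*=\A_{t^*}D_K=\tilde\A_{x^*}$. If $x\le y$, then $\tilde\A_x=\tilde\A_{xx^*}\tilde\A_y\sbe\tilde\A_y$. So $\tilde\A$ is algebraically a saturated Fell bundle. Moreover, $\tilde\A_{[s]}=\A_s$ and $\tilde\A_x\sbe\A_{\partial x}$. Hence its coefficient algebra is $B$ and its pull-back to $G$ is $\A$.

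All topological axioms except (B1) are inherited from $\A$. Let $x_i=(K_i,t_i)$ converge to $x=(K,t)$, and let $a\in\tilde\A_x$. Pass to a subnet with $a_i\delta_{t_i}\to a\delta_t$ in $\A$. By (B2), it suffices to prove that $\dist(a_i,\tilde\A_{x_i})\to0$. Otherwise, \eqref{eq:dist} gives $\epsilon>0$, a subnet and points $k_i\in K_i$ with
\begin{equation}\label{eq:far}
\dist(a_i,D_{k_i}\A_{t_i})>\epsilon.
\end{equation}
Every neighborhood of the compact set $K$ eventually contains $K_i$, so we may assume that $k_i\to k\in K$. As $a\in D_k\A_t$, there is a finite sum with $\|a-\sum_jb_jc_j^*d_j\|<\epsilon$, where $b_j,c_j\in\A_k$ and $d_j\in\A_t$. Lift these elements to the fibers over $k_i$ and $t_i$ by (B1). The corresponding sums lie in $D_{k_i}\A_{t_i}$. By upper semicontinuity of the norm, they are eventually within $\epsilon$ of $a_i$. This contradicts \eqref{eq:far}.

Conversely, let $\B$ be a saturated Fell bundle over $\SG$ and let $\A_s=\B_{[s]}$ be its pull-back. We claim that
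\begin{equation}\label{eq:domains}
\B_{(K,e)}=D_K\quad\mbox{for every idempotent }(K,e).
\end{equation}
Fix $e$ and write $I_L=\B_{(L,e)}$, an ideal of $\B_{[e]}$. Saturation gives $I_{L\cup L'}=I_L\cap I_{L'}$ and $I_{\{e,k\}}=D_k$. Thus $I_K\sbe D_K$.

Now let $b\in D_K$ and $\epsilon>0$. If $L_i\to L$, each element of $I_L$ is, along a subnet, a norm limit of elements of $I_{L_i}$. To see this, use (B1), the inclusion into the fiber over $[e]$, and (B3). Hence $L\mapsto\dist(b,I_L)$ is upper semicontinuous. It vanishes at $\{e,k\}$ for $k\in K$. So $k$ has a compact neighborhood $N_k$ in $K$ with $\dist(b,I_{\{e\}\cup N_k})<\epsilon$. Finitely many $N_k$ cover $K$, and $I_K$ is the intersection of the corresponding ideals. By \eqref{eq:dist}, $\dist(b,I_K)<\epsilon$. This proves \eqref{eq:domains}.

Since $(K,t)=(K,tt^*)[t]$, we conclude that $\B_x=\tilde\A_x$ for all $x$. The identity map $\B\to\tilde\A$ is continuous because the inclusion $b\delta_x\mapsto b\delta_{[\partial x]}$ is. Suppose that $b_i\delta_{x_i}\to b\delta_x$ in $\tilde\A$. Each subnet has a further subnet with $c_i\delta_{x_i}\to b\delta_x$ in $\B$, hence also in $\tilde\A$. Then $\|b_i-c_i\|\to0$, and (B2) gives $b_i\delta_{x_i}\to b\delta_x$ in $\B$. So the two topologies agree.

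Finally, a morphism $\A\to\A'$ maps $D_k$ into $D_k'$, and therefore restricts to a morphism $\tilde\A\to\tilde\A'$. This is the only morphism extending it, because $x\le[\partial x]$ and morphisms preserve inclusions.
\end{proof}

\section{Cross-sectional $C^*$-algebras}

From now on $G$ is a topological inverse semigroup and $\A$ is a Fell bundle over $G$.

\begin{lemma}\label{lem:norm}
If $a_i\delta_{e_i}\to a\delta_e$ with $e_i,e\in E$, then $a_i\to a$ in $B$.
\end{lemma}
\begin{proof}
For $u\in\A_e$, continuity of the product and the inclusions gives $a_iu\delta_e\to au\delta_e$ and $(a_i-a_iu)\delta_{e_i}\to(a-au)\delta_e$. Hence $\limsup\|a_i-a\|\le2\|a-au\|$, and this can be made arbitrarily small.
\end{proof}

Thus $a\delta_s\mapsto aa^*\in B$ is continuous, and so is the norm on $\A$. If $G$ is locally compact, every point of $\A$ therefore lies on a bounded continuous section \cite[II.13.19]{FD}.

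A \emph{representation} of $\A$ is a nondegenerate representation $\pi$ of $C^*(\A_d)$ on a Hilbert space $\hils$. Equivalently, it is a nondegenerate fiberwise linear map on $\A$ that respects the three operations. We call it \emph{continuous} if it is strongly continuous on the total space. In that case we put
$$\pi(\mu)=\int_\A\pi(c)\,d\mu(c)$$
for each compactly supported complex Radon measure $\mu$ on $\A$. These operators form a $*$-algebra, as one sees by pushing measures forward along the product and the involution.

Let $\pi_u$ be the direct sum of the cyclic continuous representations, one from each equivalence class. Let $M^*(\A)$ be the norm closure of the operators $\pi_u(\mu)$. Every continuous representation extends to $M^*(\A)$, and we denote the extension by the same letter. We usually omit $\pi_u$ from the notation. By Lemma~\ref{lem:norm}, an approximate unit of $B$ converges uniformly on compact subsets of $\A$. Hence it is an approximate unit of $M^*(\A)$.

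\begin{definition}
The \emph{full cross-sectional algebra} $C^*(\A)$ is the set of all $y\in M^*(\A)$ for which $c\mapsto cy$ is norm continuous on $\A$.
\end{definition}

This is a closed right ideal of $M^*(\A)$. It is also a left ideal, since $c\,\pi_u(\mu)y=\int cc'y\,d\mu(c')$ is continuous in $c$ when $\mu$ has compact support. So it is a $C^*$-algebra.

A nondegenerate representation $\rho$ of $C^*(\A)$ extends uniquely to $M^*(\A)$. Then $\pi=\rho\circ\pi_u$ is continuous, and $\pi(\mu)\rho(y)=\rho(\pi_u(\mu)y)$ for $y\in C^*(\A)$, so $\pi$ extends to $\rho$. Thus the nondegenerate representations of $C^*(\A)$ correspond bijectively to the continuous representations of $\A$ that are nondegenerate on $C^*(\A)$. We call $\A$ \emph{integrable} if all its continuous representations are of this kind. This is the universal property, which we study in the next section.

For the reduced algebra, fix a continuous representation $\pi$. Let $P_e$ be the projection onto the closure of $\pi(\A_e)\hils$; it is central in $\pi(B)''$. By \eqref{eq:relations}, $P_eP_f=P_{ef}$, and $\pi(a)P_e=P_{ses^*}\pi(a)$ for $a\in\A_s$. For $Z\sbe G$ put
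$$P_{s,Z}=\bigvee\{P_e: e\in E,\ e\le z^*s\mbox{ for some }z\in Z\}.$$
Note that $e\le z^*s$ implies $ze=se$. We say that $\xi\in\hils$ is \emph{supported in $Z$} if
$$\langle\xi,\pi(a)(1-P_{s,Z})\xi\rangle=0\quad\mbox{for all }s\in G,\ a\in\A_s.$$
Here $\pi(a)$ may be replaced by any operator in the weak closure of $\pi(\A_s)$, which is a $\pi(B)''$-bimodule. This has two consequences for such a vector $\xi$.
\begin{enumerate}
\item[(S1)] If each element of $Z$ lies below an element of $Z'$, then $\xi$ is supported in $Z'$.
\item[(S2)] If $b\in\A_g$, then $\pi(b)\xi$ is supported in $gZg^*$.
\end{enumerate}
The first holds because $P_{s,Z}\le P_{s,Z'}$. For the second, observe that $e\le z^*g^*sg$ implies $geg^*\le(gzg^*)^*s$. So the operator $\pi(b^*a)(1-P_{s,gZg^*})\pi(b)$, which lies in the weak closure of $\pi(\A_{g^*sg})$, vanishes on the range of $P_{g^*sg,Z}$.

\begin{definition}
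Let $\N(\A)$ consist of the elements of $C^*(\A)$ that annihilate all compactly supported vectors in all continuous representations. It is an ideal by \textup{(S2)}. The \emph{reduced cross-sectional algebra} is $C^*_\red(\A)=C^*(\A)/\N(\A)$.
\end{definition}

\begin{theorem}\label{theo:algebras}
The bundles $\A$ and $\tilde\A$ have the same continuous representations, and there are canonical isomorphisms
$$C^*(\tilde\A)\cong C^*(\A)\quad\mbox{and}\quad C^*_\red(\tilde\A)\cong C^*_\red(\A).$$
Moreover, $\tilde\A$ is integrable if and only if $\A$ is.
\end{theorem}
\begin{proof}
The maps $\iota(a\delta_s)=a\delta_{[s]}$ and $q(a\delta_x)=a\delta_{\partial x}$ are continuous. We have $q\iota=\mathrm{id}$, while $\iota q$ is an inclusion map of $\tilde\A$. Composition with $q$ and with $\iota$ therefore gives mutually inverse bijections between the continuous representations. Pushing measures forward along $q$ and $\iota$ shows that $M^*(\tilde\A)=M^*(\A)$. The same two maps show that the continuity conditions defining $C^*(\tilde\A)$ and $C^*(\A)$ agree. This also proves the assertion about integrability.

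It remains to compare supports. Let $x\in\SG$, $s=\partial x$ and $z\in G$. An idempotent $\varepsilon\in\SG$ satisfies
$$\varepsilon\le[z]^*x\iff\varepsilon\le x^*x\ \mbox{ and }\ \partial\varepsilon\le z^*s.$$
The forward implication is clear. For the converse, $\partial(x\varepsilon)=z\,\partial\varepsilon\le z$ gives $x\varepsilon\le[z]$, so $\varepsilon=(x\varepsilon)^*x\varepsilon\le[z]^*x$. The idempotents $x^*x[e]$ with $e\le z^*s$ are cofinal among these $\varepsilon$. Hence $P_{x,[Z]}=P_{x^*x}P_{s,Z}$. Since $\pi(a)P_{x^*x}=\pi(a)$ for $a\in\tilde\A_x$, a vector is supported in $Z$ for $\A$ exactly when it is supported in $[Z]$ for $\tilde\A$. By (S1), a vector supported in a compact set $Y\sbe\SG$ is supported in $[\partial Y]$. Thus the compactly supported vectors agree, and $\N(\tilde\A)=\N(\A)$.
\end{proof}

\begin{proposition}\label{prop:classical}
If $G$ is a locally compact group, then $C^*(\A)$ and $C^*_\red(\A)$ are the algebras of Fell \cite{FD} and Exel--Ng \cite{EN}. If $G$ is discrete, they are the algebras of Exel \cite{ExelCartan}.
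\end{proposition}
\begin{proof}
Let $G$ be a locally compact group and let $C$ be Fell's algebra. Its nondegenerate representations are the integrated forms of the continuous representations of $\A$, and $\A$ acts on it by multipliers with $c\mapsto cy$ norm continuous \cite[VIII, \S\S5, 13, 17]{FD}. So $C\sbe C^*(\A)$, and $C$ is an ideal of $M^*(\A)$. Let $y\in C^*(\A)$ and $b\in B$. Choose a continuous section $\sigma$ with $\sigma(1)=b$, and continuous probability densities $\psi_i$ with supports shrinking to $1$. Then $\int\psi_i(s)\sigma(s)\,ds\cdot y\to by$ in norm. Hence $By\sbe C$, and so $y\in C$.

By \cite[Corollary~2.15]{EN}, the representation $\pi\otimes\lambda\colon a\delta_s\mapsto\pi(a)\otimes\lambda_s$ factors through the Exel--Ng algebra, faithfully if $\pi=\pi_u$. The vectors $\xi\otimes h$ with $h\in C_c(G)$ are compactly supported and total. So $\N(\A)$ lies in the kernel of $\pi_u\otimes\lambda$. Conversely, let $\xi$ be supported in a compact set $Z$. This now means that $\langle\xi,\pi(\A_s)\xi\rangle=0$ for $s\notin Z$. Choose $h,k\in C_c(G)$ with $\langle k,\lambda_sh\rangle=1$ on $Z$. Then
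$$\|\pi(y)\xi\|^2=\langle\xi\otimes k,(\pi\otimes\lambda)(y^*y)(\xi\otimes h)\rangle,$$
which gives the reverse inclusion.

Now let $G$ be discrete. All representations are continuous, so $C^*(\A)=M^*(\A)=C^*(\A_d)$. For the reduced algebra we may assume that $\A$ is saturated, by Theorem~\ref{theo:algebras} and \cite[Theorem~7.2]{BE}. Let $Q_s\in B''\sbe C^*(\A)''$ be the support projection of the ideal generated by the $\A_e$ with $e\in E$, $e\le s$. We use two facts from \cite{BEM}. The formula $\Phi(a)=aQ_s$, $a\in\A_s$, defines a positive $B$-bimodule map $C^*(\A)\to B''$ which is contractive for Exel's reduced seminorm $\|\cdot\|_\red$. This seminorm is given by the GNS representations of the states $\varphi\circ\Phi$, with $\varphi$ a pure state of $B$.

A pure state satisfies $\varphi(Q_e)=1$ for some $e\in E$. Since $Q_{es}=Q_eQ_s$, we get $\varphi(\Phi(a)Q_{es})=\varphi(\Phi(a))$ for $a\in\A_s$. So the GNS vector is supported in $\{e\}$, and $\|\cdot\|_\red$ vanishes on $\N(\A)$.

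Conversely, let $\xi$ be supported in $\{z_1,\dots,z_n\}$. Since $e\le z^*s$ implies $ze=se$, we have $Q_{z_k^*s}Q_{z_l^*s}=Q_{z_k^*s}Q_{z_l^*z_k}$. Therefore
$$\bigvee_kQ_{z_k^*s}=\sum_kQ_{z_k^*s}R_k,\qquad\mbox{where }R_k=\prod_{l<k}(1-Q_{z_l^*z_k}).$$
For a finite sum $y=\sum a_s$ with $a_s\in\A_s$, put $y_k=\sum a_sQ_{z_k^*s}$. This element lies in the weak closure of $\A_{z_k}$, and $b^*y_k=\Phi(b^*y)$ for $b\in\A_{z_k}$. Letting $b$ tend weakly to $y_k$ with $\|b\|\le\|y_k\|$ gives $\|y_k\|\le\|y\|_\red$. Extending $\pi$ normally, we obtain
$$|\langle\xi,\pi(y)\xi\rangle|=\Big|\sum_k\langle\xi,\pi(y_kR_k)\xi\rangle\Big|\le n\|\xi\|^2\|y\|_\red.$$
Thus every element of reduced seminorm zero lies in $\N(\A)$.
\end{proof}

\section{Haar measures and the universal property}

In this section $G$ is locally compact. For $e,f\in E$, write $f\ll e$ if $\{g\in E:f\le g\}$ is a neighborhood of $e$ in $E$. The set $\{e:f\ll e\}$ is open in $E$.

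\begin{definition}
We call $G$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] every $e\in E$ is a limit of idempotents $f\ll e$;
\item[(A2)] whenever $f\ll e'\le e$ in $E$ and $W$ is a neighborhood of $e$ in $G$, the set $\{v\in G:vf\in Wf\}$ is a neighborhood of $e'$.
\end{enumerate}
\end{definition}

Condition (A1) is familiar from the theory of Lawson semilattices \cite[Chapter~VI]{CLD}. Condition (A2) says that restriction to a smaller idempotent creates no new small elements. Discrete inverse semigroups and locally compact groups are clearly admissible.

\begin{proposition}
If $G$ is admissible, then so is $\SG$.
\end{proposition}
\begin{proof}
Let $\mathcal O$ be an open neighborhood of an idempotent $\varepsilon=(K,e)$. By (A1) there is $f\ll e$ with $[f]\varepsilon=(fK,f)\in\mathcal O$. If $N$ is a small enough compact neighborhood of $K$, then $f\le nn^*$ for all $n\in N$, and $(fN,f)\in\mathcal O$. Every idempotent $(L,g)$ with $L\sbe N$ lies above $(fN,f)$. Hence $(fN,f)\ll\varepsilon$, proving (A1).

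Now let $\varphi\ll\varepsilon'\le\varepsilon$ be idempotents of $\SG$, with images $f,e',e$ under $\partial$. Continuity of $g\mapsto[g]\varepsilon'$ shows that $f\ll e'$. Given a neighborhood $\mathcal W$ of $\varepsilon$, put $W=\{u\in G:[u]\varepsilon\in\mathcal W\}$. For $v$ near $\varepsilon'$ we have $\varphi\le v^*v$, and (A2) gives $u\in W$ with $\partial(v)f=uf$. Since $[s]\varphi=[s][f]\varphi=[sf]\varphi$ for all $s\in G$, we get
$$v\varphi=[\partial v]v^*v\varphi=[\partial v]\varphi=[u]\varphi=[u]\varepsilon\varphi\in\mathcal W\varphi.$$
This proves (A2).
\end{proof}

The next lemma replaces Haar measure. Its proof modifies the classical counting construction. Counting yields only an inequality between translates, and a Baire category argument then gives continuity. We write $w\nu$ for the image of a measure $\nu$ under $s\mapsto ws$.

\begin{lemma}\label{lem:Haar}
Let $G$ be admissible, let $f\ll e$, and let $O$ be a neighborhood of $f$ in $G$. There is a Radon probability measure $\nu$ with compact support in $O\cap eG$ such that $\|w\nu-\nu\|\to0$ as $w\to e$.
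\end{lemma}
\begin{proof}
By (A1), choose $g$ with $f\ll g\ll e$. Choose a compact neighborhood $V=V^*$ of $e$ such that $g\ll z^*z$ and $f\le z^*gz$ for all $z\in V^2$. For $r,s,t\in V$ we then have
\begin{equation}\label{eq:cancel}
t^*tf=f,\qquad r^*rtf=tf,\qquad gs^*tf=s^*tf.
\end{equation}
Put $\Delta(s,t)=s^*tf$. Then $\Delta(s,s)=f$, $\Delta(rs,rt)=\Delta(s,t)$ and $s\Delta(s,t)=tf$.

For a neighborhood $W$ of $e$, call a subset of $V$ \emph{$W$-sparse} if $\Delta(s,t)\notin Wf$ for any two distinct points $s,t$ of it. Let $n_W(X)$ be the supremum of the cardinalities of the $W$-sparse subsets of $X\sbe V$. It is monotone and subadditive in $X$. A map that preserves $\Delta$ sends sparse sets injectively to sparse sets.

\emph{Step 1: comparison.} Let $U\sbe V$ be a neighborhood of $e$, and let $r\in V$. Since $g\ll r^*re\le e$, condition (A2) gives, for all $s\in V$ near $r$, an element $u_s\in U$ with $u_sg=r^*seg=r^*sg$. By \eqref{eq:cancel},
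$$\Delta(u_s,u_t)=(u_sg)^*(u_tg)f=gs^*rr^*tf=\Delta(s,t).$$
By compactness, $V$ is covered by finitely many sets, say $c_U$ of them, each admitting a $\Delta$-preserving map into $U$. Hence
$$n_W(V)\le c_U\,n_W(U)\quad\mbox{for all }W.$$
Taking $U$ with $U^*U\sbe W$ shows that $n_W(V)$ is finite.

\emph{Step 2: measures.} For $X\sbe V$ and compact $Y\sbe G$, let $X_Y=\{s\in X:sf\in Y\}$. Put
$$m_X(Y)=\lim_W\frac{n_W(X_Y)}{n_W(V)},$$
where the limit is taken along a fixed ultrafilter as $W$ shrinks to $e$.

Suppose that $Y,Y'$ are disjoint compact sets. For small $W$, no $s\in V_Y$ and $t\in V_{Y'}$ satisfy $\Delta(s,t)\in Wf$. Otherwise $tf\in sWf$, and compactness would give limit points $s\in V_Y$, $t\in V_{Y'}$ with $tf=sf$. The same holds with $Y,Y'$ exchanged. So $m_X$ is additive on disjoint compact sets, besides being monotone and subadditive. As in the construction of Haar measure \cite[\S\S53--54]{Halmos}, it determines a finite Radon measure $\mu_X$ with
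$$\mu_X(O')=\sup\{m_X(Y):Y\sbe O'\mbox{ compact}\}\quad\mbox{for open }O'.$$

Choose a compact neighborhood $U\sbe V$ of $e$ with $U^2\sbe V$ and $Uf\sbe O$. The measure $\mu_U$ has mass at least $1/c_U$. It is carried by $Uf$, which lies in $eG$ by \eqref{eq:cancel}. For $w\in U$, left multiplication by $w$ preserves $\Delta$ and maps $U_Y$ into $V_{wY}$. So $m_U(Y)\le m_V(wY)$, and by regularity
$$w\mu_U\le\mu_V\qquad(w\in U).$$

\emph{Step 3: continuity.} Write $w\mu_U=h_w\mu_V$ with $0\le h_w\le1$. Testing against continuous functions shows that $w\mapsto h_w\in L^2(\mu_V)$ is weakly continuous. Hence $\|h_w\|_2$ is bounded and lower semicontinuous. Its restriction to the nonempty locally compact space $\{w\in\operatorname{int}U:we=w\}$ has a point of continuity $w_0$, by Baire's theorem. At $w_0$ the restricted map $w\mapsto h_w$ is continuous for the $L^2$-norm, and hence for the $L^1$-norm. Therefore
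$$\|(w_0we)\mu_U-w_0\mu_U\|\to0\quad\mbox{as }w\to e.$$
Apply left multiplication by $w_0^*$. For $w,u\in U$, \eqref{eq:cancel} gives $w_0^*w_0weuf=wuf$ and $w_0^*w_0uf=uf$. Thus $\|w\mu_U-\mu_U\|\to0$, and we may take for $\nu$ the normalization of $\mu_U$.
\end{proof}

\begin{theorem}\label{theo:integrable}
Every Fell bundle $\A$ over an admissible inverse semigroup is integrable. That is, the nondegenerate representations of $C^*(\A)$ correspond bijectively to the continuous representations of $\A$.
\end{theorem}
\begin{proof}
By (A1), (B1) and Lemma~\ref{lem:norm},
\begin{equation}\label{eq:dense}
\textstyle\bigcup_{f\ll e}\A_f\mbox{ is dense in }\A_e\quad(e\in E).
\end{equation}
Fix $f\ll e$, $b\in\A_f$ and a bounded continuous section $\sigma$ with $\sigma(f)=b$. Take $\nu$ as in Lemma~\ref{lem:Haar}, with support $S$, and put
$$y=\int\sigma(s)\,d\nu(s)\in M^*(\A).$$
As $O$ shrinks to $f$, we have $\pi(y)\to\pi(b)$ strongly in every continuous representation. By \eqref{eq:dense}, it therefore suffices to show that $y\in C^*(\A)$. Let $a_i\delta_{t_i}\to a\delta_t$. We prove that $\|(a_i-a)y\|\to0$ in four cases of increasing generality.

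\emph{Case $t=e$.} The section $\tau(s)=a\sigma(s)\in\A_s$ is bounded and continuous. We have
$$\|a_iy-ay\|\le\sup_{s\in S}\|a_i\sigma(s)-\tau(t_is)\|+\|\tau\|_\infty\|t_i\nu-\nu\|.$$
The first term tends to $0$ because $S$ is compact and $es=s$ on $S$. The second does so by Lemma~\ref{lem:Haar}.

\emph{Case $t\le e$.} Let $\epsilon>0$. By \eqref{eq:dense}, there are $f'\ll t$ and $u\in\A_{f'}$ with $\|a-au\|<\epsilon$. Eventually $\|a_i-a_iu\|<\epsilon$ as well. By (A2), each subnet has a further subnet along which $t_if'=w_if'$ with $w_i\to e$. Then $a_iu\in\A_{w_i}$, and $a_iu\delta_{w_i}\to au\delta_e$ by continuity of the inclusions. The first case gives $\limsup\|(a_i-a)y\|\le2\epsilon\|y\|$ along this subnet. This suffices.

\emph{Case $t\in E$.} The second case gives $(a_i-a)uy\to0$ for every $u\in\A_e$. The elements $\sigma(s)\sigma(s)^*$, $s\in S$, form a compact subset of $\A_e$. So $uy\to y$ as $u$ runs through an approximate unit of $\A_e$, and the claim follows.

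\emph{General case.} The nets $a_i^*a_i$, $a_i^*a$ and $a^*a_i$, in their respective fibers, converge to $a^*a\delta_{t^*t}$. By the third case,
$$\|(a_i-a)y\|^2\le\|y\|\,\|(a_i^*a_i-a_i^*a-a^*a_i+a^*a)y\|\to0.$$
This completes the proof.
\end{proof}

Local compactness alone is not enough. For example, the circle group with a new isolated unit adjoined fails (A2), and the next result applies to it.

\begin{theorem}\label{theo:converse}
Suppose that $E$ is discrete. Then every Fell bundle over $G$ is integrable if and only if $G$ is admissible.
\end{theorem}
\begin{proof}
Assume that all Fell bundles are integrable. The relation $\ll$ is now $\le$, so (A1) holds. The maximal subgroups $G_e=\{s:s^*s=ss^*=e\}$ are open. Given $f\le e$, let $U$ be the open subgroup $\{u\in G_e:ufu^*=f\}$. Consider the homomorphism $\phi\colon U\to G_f$, $\phi(u)=uf$. Condition (A2) follows once we show that $\phi$ is open.

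The sets $U^\uparrow=\{s:se\in U\}\sbe G_f^\uparrow=\{s:sf\in G_f\}$ are open, upward closed inverse subsemigroups. Define a Fell subbundle of $G\times C[0,1]$ by taking $\A_s=C[0,1]$ on $U^\uparrow$, $\A_s=C_0(0,1]$ on $G_f^\uparrow\setminus U^\uparrow$, and $\A_s=0$ elsewhere. It has the continuous representations
$$\pi^\tau(a\delta_s)=a(0)\tau(se)\quad\mbox{and}\quad\pi_x(a\delta_s)=a(x)\lambda(sf).$$
Here $\tau$ is a unitary representation of $U$, $x\in[0,1]$, and $\lambda$ is the regular representation of $G_f$. The right-hand sides are read as $0$ when the scalar vanishes.

Take for $\tau$ the universal representation. Then $\pi^\tau$ maps $M^*(\A)$ onto the corresponding algebra of the trivial line bundle over $U$. By Proposition~\ref{prop:classical}, it maps $C^*(\A)$ onto an ideal of $C^*(U)$. By integrability, this ideal is nondegenerate in every representation, so it is all of $C^*(U)$.

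Let $V$ be a compact symmetric neighborhood of $e$ in $U$, and $\psi$ a continuous probability density supported in $V$. Since $\pi_0=\pi^{\lambda\circ\phi}$, there is $y\in C^*(\A)$ with
$$T:=\pi_0(y)=\int_U\psi(u)\lambda(\phi(u))\,du.$$
For $x>0$, the map $h\mapsto\lambda(h)\pi_x(y)$ is norm continuous on $G_f$. Also, $x\mapsto\pi_x(y)$ is norm continuous, because compact subsets of $C[0,1]$ are equicontinuous. Hence $h\mapsto\lambda(h)T$ is norm continuous.

Cover $V^2$ by $n$ left translates of $V$, and let $h\notin\phi(V^4)$. Choose a compact neighborhood $O$ of $f$ in $G_f$ such that $h\phi(V^3)O$ and $\phi(V)O$ are disjoint. Let $\xi$ be the indicator function of $\phi(V^2)O$. On $\phi(V)O$ we have $T\xi=1$ and $\lambda(h)T\xi=0$. This set has Haar measure at least $\|\xi\|^2/n$. Thus $\|\lambda(h)T-T\|\ge n^{-1/2}$. By continuity, $\phi(V^4)$ must be a neighborhood of $f$. As $V$ was arbitrary, $\phi$ is open.
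\end{proof}

\section{How much expansion is needed}

We first show that, for groups, $\SG$ is as small as it can be.

\begin{proposition}
Let $G$ be a locally compact group and $\kappa\colon G\to T$ a continuous partial homomorphism to a topological inverse semigroup. Suppose that every Fell bundle over $G$ is isomorphic to the pull-back of a saturated Fell bundle over $T$.
\begin{enumerate}[(i)]
\item If $G$ contains an arc, then $T$ contains a copy of $[0,1]^n$ for every $n$.
\item If $T$ is locally compact and each point of $E(T)$ has a neighborhood base of subsemilattices, then $\kappa$ extends to a continuous injective homomorphism $\SG\to T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\A$ be the bundle of the partial action of $G$ by left translation on $G\sqcup(G\setminus\{1\})$. Then $D_K=C_0(G\sqcup(G\setminus K))$. As a Hilbert $B$-bimodule, $\tilde\A_{(K,t)}$ determines $K$ through its left inner products. It determines $t$ through the first copy of $G$. So the fibers of $\tilde\A$ are pairwise non-isomorphic. Let $\B$ be a saturated bundle over $T$ that pulls back to $\A$.

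By the universal property in \cite[Section~2]{BE}, the formula
$$\hat\kappa(K,t)=\Big(\inf_{k\in K}\kappa(k)\kappa(k)^*\Big)\kappa(t)$$
defines a homomorphism on the pairs with $K$ finite. Theorem~\ref{theo:main} for $G_d$ gives $\B_{\hat\kappa(x)}\cong\tilde\A_x$, so $\hat\kappa$ is injective. Let $k_1,\dots,k_n$ range over disjoint arcs avoiding $1$. Then $\prod_j\kappa(k_j)\kappa(k_j)^*$ depends continuously and injectively on $(k_1,\dots,k_n)$. This proves (i).

In case (ii), each compact subset of $E(T)$ has a neighborhood that is a compact subsemilattice: take the one generated by finitely many small compact subsemilattices. In a compact semilattice with neighborhood bases of subsemilattices, infima of nonempty compact sets exist and are Vietoris continuous \cite[Section~VI-3]{CLD}. So the same formula defines a continuous map on $\SG$. It is a homomorphism by density. Applying Theorem~\ref{theo:main} to the pull-back of $\B$ along it gives injectivity as before.
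\end{proof}

The situation changes if the coefficient algebra may be enlarged. Abadie, Buss and Ferraro \cite{ABF} showed that a Fell bundle over a locally compact group is weakly equivalent to the bundle of an action on an algebra of kernels. Over inverse semigroups, actions by automorphisms are too restrictive \cite{BM}. Kernels still produce a saturated bundle.

\begin{theorem}\label{theo:corner}
Let $\A$ be a Fell bundle over a locally compact inverse semigroup $G$. There are a saturated Fell bundle $\K$ over $G$ and a multiplier projection $p$ of its coefficient algebra with $p\K p\cong\A$. This projection exhibits $C^*(\A)$ and $C^*_\red(\A)$ as full corners of $C^*(\K)$ and $C^*_\red(\K)$.
\end{theorem}
\begin{proof}
Let $G^1$ be $G_d$ with a new unit adjoined, and let $\theta_{s,t}$ be the matrix units on $\ell^2(G^1)$. Put $p=\theta_{1,1}\otimes1$ and
$$\K_g=\overline{\operatorname{span}}\{\theta_{s,t}\otimes a: s,t\in G^1,\ a\in\A_{s^*gt}\}\sbe\mathbb K(\ell^2(G^1))\otimes C^*(\A_d).$$
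Since $s^*gtt^*hu\le s^*ghu$, this is a Fell bundle over $G_d$. The choice $t=hu$ gives $\A_{s^*gt}\A_{t^*hu}=\A_{s^*ghu}$, so it is saturated. Clearly $p\K_gp=\A_g$.

Consider a net $k_i\in\K_{g_i}$ of matrices with a common finite support. Suppose that $g_i\to g$ and that the entries converge in $\A$ to those of $k\in\K_g$. Then $k_i^*k_i\to k^*k$ in norm. For the $(1,1)$ entry this is Lemma~\ref{lem:norm}. For any other entry, use the inclusion into the fixed fiber $\A_{s^*t}$.

Hence the finite sums $g\mapsto\sum\theta_{s,t}\otimes\sigma_{s,t}(s^*gt)$, with $\sigma_{s,t}$ continuous sections of $\A$, have continuous norm. They determine a Banach bundle topology on $\K$ \cite[II.13.18]{FD}. The entries are continuous functions on $\K$, and for matrices with a common finite support convergence is entrywise. Truncating to finite matrices shows that the three operations are continuous.

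Every continuous representation of $\K$ restricts to one of $\A$ on the range of $p$. Every continuous representation $\pi$ of $\A$ arises in this way, from the nondegenerate part of $\mathrm{id}\otimes\pi$. So $pM^*(\K)p=M^*(\A)$. For $y\in C^*(\A)$ and $k_i\to k$ in $\K$, we have
$$\|(k_i-k)y\|^2\le\|y\|\,\|p(k_i^*k_i-k_i^*k-k^*k_i+k^*k)py\|\to0.$$
Thus $pC^*(\K)p=C^*(\A)$. For $t\ne1$, the space $\theta_{s,t}\otimes\A_{s^*gt}$ is the product of $\theta_{s,1}\otimes\A_{s^*gt}\sbe\K_{gt}p$ and $\theta_{1,t}\otimes\A_{t^*t}\sbe p\K_{t^*}$. Hence $p$ is full for $M^*(\K)$, and so for its ideals and their quotients.

Finally, $p$ commutes with the projections $P_e$ of $\K$ and cuts them down to those of $\A$. So a vector in the range of $p$ has the same supports for the two bundles. This gives $p\N(\K)p\sbe\N(\A)$. Conversely, let $y\in\N(\A)$ and let $\xi$ be compactly supported for $\K$. By (S2), $yb\xi=0$ for all $b\in p\K_ep$ and $e\in E$. An approximate unit of $B$ gives $y\xi=0$. Thus $p\N(\K)p=\N(\A)$.
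\end{proof}

\section{Continuous twisted partial actions}

Let $(\beta,\omega)$ be a twisted partial action of $G_d$ on a $C^*$-algebra $B$, with ideals $D_s$, as in \cite[Definition~6.1]{BE}. Its Fell bundle has fibers $\A_s=D_su_s$, where the $u_s$ are unitary multipliers of the fibers \cite[Section~8]{BE}. Call $(\beta,\omega)$ \emph{continuous} if the topology inherited from $G\times B$ makes $\A$ a Fell bundle over $G$. Its crossed products are then defined as $C^*(\A)$ and $C^*_\red(\A)$. For locally compact groups, this covers the continuous twisted partial actions of \cite{ExelTw} with their usual crossed products, by Proposition~\ref{prop:classical}.

\begin{corollary}
Let $G$ be a topological inverse semigroup. Every continuous twisted partial action $(\beta,\omega)$ of $G$ on $B$ extends to a continuous twisted global action $(\tilde\beta,\tilde\omega)$ of $\SG$ on $B$, and
$$B\rtimes_{\beta,\omega}G\cong B\rtimes_{\tilde\beta,\tilde\omega}\SG\quad\mbox{and}\quad B\rtimes^\red_{\beta,\omega}G\cong B\rtimes^\red_{\tilde\beta,\tilde\omega}\SG.$$
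In the untwisted case, $\beta\mapsto\tilde\beta$ is a bijection from the continuous partial actions of $G$ onto the continuous actions of $\SG$.
\end{corollary}
\begin{proof}
We have $\tilde\A_{(K,t)}=D_Ku_t$, with the topology inherited from $\SG\times B$. The multiplier $u_t$ restricts to a unitary multiplier of this fiber, equal to the unit if $t\in E$. By \cite[Corollary~4.16]{BEtw}, a saturated bundle with such multipliers is the bundle of a twisted action. Here $\tilde\beta_x$ and $\tilde\omega(x,y)$ are restrictions of $\beta_{\partial x}$ and $\omega(\partial x,\partial y)$. Theorem~\ref{theo:algebras} gives the isomorphisms.

A continuous action $\alpha$ of $\SG$ restricts to a continuous partial action $\beta_s=\alpha_{[s]}$. The map $\alpha_{(K,t)}$ is a restriction of $\beta_t$, and its range is $D_K$ by \eqref{eq:domains}. Hence $\alpha=\tilde\beta$.
\end{proof}

\end{document}
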